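# Continuous and measurable factor maps of substitution and linearly recurrent subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo and Törmä proved that there are finitely many block maps, up to a shift, between two primitive aperiodic substitution subshifts of balanced growth with the same dominant eigenvalue. We prove a finiteness theorem for *measurable* factor maps from any linearly recurrent subshift to any system. For $\mathbb Z$-actions the bound is quadratic in the recurrence constant; the previous bound, for block maps only, was superexponential. Finiteness up to a shift holds exactly when the aperiodic factor is not rigid. We characterize rigidity for a class of substitutions containing all those of balanced growth and all those whose dominant eigenvalue is neither Pisot nor Salem. We also give a two-letter substitution that is rigid but does not have pure discrete spectrum.

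## 1. Introduction

Subshifts are two-sided, with shift $\sigma$. A *system* $(Y,\nu,S)$ is a measure-preserving $\mathbb Z^d$-action on a standard probability space. We write $\operatorname{Fac}(X,Y)$ for the set of measure-preserving equivariant maps $X\to Y$, modulo null sets. "Up to a shift" means that $f$ is identified with every $S^k\circ f$.

Let $W(Y)$ be the closure of $\{S^k\}$ in the automorphism group of $(Y,\nu)$ with the weak topology. The system is *rigid* if $S^{k_n}\to\mathrm{id}$ for some sequence with $|k_n|\to\infty$.

The subshift $X_\rho$ of a primitive substitution $\rho$ carries a unique invariant probability measure. Its finite words are called *legal*. If $\lambda$ is the dominant eigenvalue, then $\rho$ has *balanced growth* when $|\rho(v)|-\lambda|v|$ is bounded over legal words $v$. Uniform and Pisot substitutions have balanced growth [ST].

### Previous results

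Salo and Törmä [ST] proved finiteness up to a shift for block maps $X_\tau\to X_\rho$, where $\tau$ and $\rho$ are primitive, aperiodic, of balanced growth, and have the same dominant eigenvalue. The strongest related results known to me are the following.

- **Automorphisms.** A minimal subshift of non-superlinear complexity has finitely many automorphisms up to a shift [DDMP]; see also [CK, CQY]. Espinoza and Maass [EM] extended this to finite topological rank. Espinoza [Es] showed that such subshifts have finitely many aperiodic symbolic factors up to conjugacy.
- **Block maps.** Durand and Leroy [DL] removed the balance and eigenvalue hypotheses of [ST]. If $X$ is linearly recurrent with constant $K_0$, they bound the number of block maps onto an aperiodic subshift, up to a shift, by $(2(K_0+1))^{36(K_0+1)^5}$.
- **Measurable maps.** Host and Parreau [HP] proved finiteness for constant-length substitutions under a reducedness hypothesis. Cabezas [Ca] extended their work to constant-shape substitutions. Salo and Törmä asked whether the result holds in the Pisot case and in the general primitive case.

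### New results

For a $\mathbb Z^d$-subshift $X$, let $R(n)$ be the least integer such that every cubic pattern of $X$ of side $R(n)$ contains every cubic pattern of $X$ of side $n$. The subshift is *linearly recurrent* if
$$K=\limsup_{n\to\infty}R(n)/n<\infty .$$
Primitive substitution subshifts are linearly recurrent [DHS]. Put
$$N_X=\lfloor K^2-K+1\rfloor^d .$$

**Theorem A.** *Let $X$ be a linearly recurrent $\mathbb Z^d$-subshift with invariant probability measure $\mu$.*

*(a) For every subshift $Y$, there are at most $N_X$ block maps from $X$ onto $Y$, up to a shift.*

*(b) For every system $Y$, the set $\operatorname{Fac}(X,Y)$ consists of at most $N_X$ orbits of $W(Y)$.*

*(c) If $Y$ is not rigid, then $\operatorname{Fac}(X,Y)$ has at most $N_X$ elements up to a shift. If $Y$ is rigid and $S^k\ne\mathrm{id}$ for all $k\neq0$, then $\operatorname{Fac}(X,Y)$ is empty or uncountable.*

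*(d) If $Y$ is a measurable factor of $X$, then $\operatorname{Fac}(Y,Y)$ is a group, in which $W(Y)$ has index at most $N_X$.*

The constant of [DL] satisfies $K\le K_0+1$, so (a) replaces their bound by $K_0^2+K_0+1$. Part (a) contains the theorem of [ST], since a one-sided block map extends to the two-sided subshifts and is onto by minimality. Part (d) is a finite-index analogue of King's weak closure theorem for rank-one maps [Ki].

**Theorem B.** *Let $\rho$ be a primitive aperiodic substitution with dominant eigenvalue $\lambda$. Assume one of the following.*

*(i) Some Galois conjugate $\theta\neq\lambda$ of $\lambda$ has $|\theta|>1$.*

*(ii) $\rho$ has balanced growth.*

*(iii) $\lambda$ is a Pisot number (possibly an integer), and no other eigenvalue of $\rho$ has modulus greater than $1$.*

*Then $X_\rho$ is rigid if and only if it has pure discrete spectrum. In case (i), $X_\rho$ is never rigid, and each of its rigid factors has pure discrete spectrum.*

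Theorems A and B together give the measurable strengthening of [ST].

**Corollary C.** *Let $\tau$ be any primitive substitution, and let $\rho$ be as in Theorem B. If $X_\rho$ does not have pure discrete spectrum, which is automatic in case (i), there are at most $N_{X_\tau}$ measurable factor maps $X_\tau\to X_\rho$ up to a shift. Otherwise there are none or uncountably many.*

For example, the measurable centralizer of $a\mapsto abbb$, $b\mapsto a$ is virtually $\mathbb Z$. Some hypothesis on $\rho$ is necessary:

**Theorem D.** *The subshift of the primitive substitution $a\mapsto aabbbb$, $b\mapsto aa$ is rigid and does not have pure discrete spectrum. It therefore has uncountably many measurable automorphisms.*

This answers the question of Salo and Törmä. In the Pisot case, pure discrete spectrum is the only obstruction to finiteness. In the general primitive case it is not, and the exact obstruction is rigidity.

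### Scope and credit

Theorem A does not cover all subshifts of finite topological rank. Theorem B leaves out Salem $\lambda$, and Pisot $\lambda$ with a second expanding eigenvalue and unbalanced growth. Theorem D belongs to the latter case.

In work on interval translation maps, Hubert and Skripchenko [HS] also study nonrigidity for substitutions under an algebraic hypothesis. I have not compared it with the hypotheses above, and claim no priority for nonrigidity in the cases they cover.

Approximating measurable maps by block codes and comparing names is the method of [Ki]. Lemma 3.2 is a form of the non-mixing argument of Dekking and Keane [DK]. Section 4 adapts the overlap algorithm [So]. Lemma 5.1 is a localized form of an estimate of Bufetov and Solomyak [BS]. Lemma 5.2 uses the Subspace Theorem on sparse sums, in the spirit of Corvaja and Zannier [CZ].

## 2. Proof of Theorem A

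Let $Q_n=\{0,\dots,n-1\}^d$. A function on $X$ has *range $r$* if it depends only on the coordinates in $[0,r]^d$. Shifts of such functions are dense in $L^1$ and $L^2$. When approximating a function, we shift it first, so that the approximant has finite range.

**Lemma 2.1.** *If $\varphi\ge0$ has range $r$ and $L+r\ge R(\ell+r)$, then for every $x\in X$,*
$$\ell^d\int\varphi\,d\mu\le\sum_{t\in Q_L}\varphi(\sigma^tx),\qquad \sum_{t\in Q_\ell}\varphi(\sigma^tx)\le L^d\int\varphi\,d\mu .$$

*Proof.* For all $x,y\in X$, the pattern $x|_{Q_{\ell+r}}$ occurs in $y|_{Q_{L+r}}$. Hence $\sum_{Q_\ell}\varphi(\sigma^tx)\le\sum_{Q_L}\varphi(\sigma^ty)$. Integrate in $x$ or in $y$. ∎

Put $N=N_X+1$.

**Lemma 2.2.** *There is $C=C(X)$ with the following property. Let $H_1,\dots,H_N$ have range $r$, and let $m$ be sufficiently large in terms of $r$. Suppose $x,x_1,\dots,x_N\in X$ satisfy*
$$\sum_{t\in Q_m}|H_i(\sigma^tx)-H_1(\sigma^tx_i)|\le\varepsilon m^d\qquad(1\le i\le N).$$
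*Then $\|H_i\circ\sigma^k-H_j\|_1\le C\varepsilon$ for some $i\ne j$ and $k\in\mathbb Z^d$.*

*Proof.* Let $q=\lfloor K^2-K+1\rfloor>K(K-1)$. Choose $K'>K$ and $\gamma>0$ with
$$K'\Big(\frac{K'-1}{q}+\gamma\Big)<1 .$$

Fix $z\in X$. For large $m$, each pattern $x_i|_{Q_{m+r}}$ occurs in $z$ at a position $t_i\in[0,(K'-1)(m+r)]^d$. Divide this cube into $q^d<N$ equal cubes. For some $i\neq j$ we get
$$\|t_i-t_j\|_\infty\le s:=\lfloor (K'-1)(m+r)/q\rfloor .$$
Choose $a,b\in\{0,\dots,s\}^d$ with $a+t_i=b+t_j$. The function $\varphi=|H_i\circ\sigma^a-H_j\circ\sigma^b|$ has range $s+r$. For $t\in Q_{m-s}$,
$$H_1(\sigma^{t+a}x_i)=H_1(\sigma^{t+a+t_i}z)=H_1(\sigma^{t+b}x_j).$$
Therefore $\sum_{t\in Q_{m-s}}\varphi(\sigma^tx)\le2\varepsilon m^d$.

Let $\ell=\lceil\gamma m\rceil$. For large $m$ we have $R(\ell+s+r)\le m$. Lemma 2.1 with $L=m-s$ gives $\int\varphi\le2\gamma^{-d}\varepsilon$. Take $k=a-b$. ∎

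**Proof of (a).** Let $f_1,\dots,f_N$ be block maps onto $Y$, whose alphabet we regard as a set of real numbers. After a shift, the functions $H_i(x)=f_i(x)_0$ have finite range. Fix $x$ and choose $x_i$ with $f_1(x_i)=f_i(x)$. Lemma 2.2 applies with $\varepsilon=0$. Since $X$ is minimal, $\mu$ has full support, so $\sigma^kf_i=f_j$.

**Proof of (b).** Let $f_1,\dots,f_N\in\operatorname{Fac}(X,Y)$. Fix a Borel injection $\phi:Y\to[0,1]$ and put $F_i=\phi\circ f_i$. The processes $(F_i\circ\sigma^t)_t$ all have the same law.

Given $\eta>0$, choose $H_i$ of finite range with $\|F_i-H_i\|_1\le\eta$, and let $m$ be large. For $y\in\mathbb R^{Q_m}$ put
$$\Delta(y)=\min_{x'\in X}m^{-d}\sum_{t\in Q_m}|y_t-H_1(\sigma^tx')| .$$
Taking $x'=x$ shows that $\Delta((F_1(\sigma^tx))_t)$ has integral at most $\eta$. By equality of laws, the same holds for each $F_i$. Hence $\Delta((H_i(\sigma^tx))_t)$ has integral at most $2\eta$.

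Summing over $i$, we find a point $x$ at which all $N$ of these values are at most $2N\eta$. Lemma 2.2 gives $i\neq j$ and $k$ with
$$\|F_i\circ\sigma^k-F_j\|_1\le(2CN+2)\eta .$$
Let $\eta\to0$. One pair $i\ne j$ recurs, so $F_i\circ\sigma^{k_n}\to F_j$ in $L^1$ for some sequence $k_n$.

Thus $\phi\circ S^{k_n}$ is Cauchy in $L^2(\nu)$. Polynomials in $\phi$ are dense in $L^2(\nu)$, so the Koopman operators $U^{k_n}$ of $S$ converge strongly. So do their inverses, because
$$\|U^{-k}h-U^{-l}h\|_2=\|U^lh-U^kh\|_2 .$$
The limit is unitary and multiplicative on bounded functions, so it is the Koopman operator of some $g\in W(Y)$. Then $\phi\circ g\circ f_i=\phi\circ f_j$, and hence $gf_i=f_j$.

**Proof of (c).** If $Y$ is not rigid, then $\{S^k\}$ is a discrete subgroup, hence closed, and (b) applies. In the other case $W(Y)$ is a non-discrete Polish group, hence uncountable. It acts freely on $\operatorname{Fac}(X,Y)$.

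**Proof of (d).** Composition with a fixed factor map embeds $\operatorname{Fac}(Y,Y)$ in $\operatorname{Fac}(X,Y)$, equivariantly for $W(Y)$. So there are at most $N_X$ orbits. If $f\in\operatorname{Fac}(Y,Y)$, then $f^i=gf^j$ for some $i>j$ and $g\in W(Y)$. Hence $f^{i-j}=g$, and $f$ is invertible. ∎

## 3. Return words and rigidity

In Sections 3–5, $\rho$ is primitive and aperiodic on an alphabet $\mathcal A$, and $X=X_\rho$. We use freely that $R(n)=O(n)$, and that $\lambda^{-n}|\rho^n(v)|$ has a positive limit for every nonempty word $v$.

A *return word* is a word $w$, with first letter $a$, such that $wa$ is legal. Fix one and put
$$h_n=|\rho^n(w)| .$$
The legal word $\rho^n(wa)$ contains $\rho^n(a)$ at positions $0$ and $h_n$. Unless stated otherwise, constants $c,C>0$ depend only on $\rho$ and $w$.

Let $E$ be the shift on numerical sequences. By Cayley–Hamilton, the characteristic polynomial $\chi$ of $\rho$ satisfies $\chi(E)(|\rho^n(v)|)_n=0$ for every word $v$.

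Call $F\in L^2(\mu)$ *rigid* if $\liminf_{k\to\infty}\|F\circ\sigma^k-F\|_2=0$.

**Lemma 3.1.** *If $F$ is rigid, then for every $g\geq0$,*
$$\liminf_{n\to\infty}\ \max_{0\le i\le g}\|F\circ\sigma^{h_{n+i}}-F\|_2=0 .$$

*Proof.* In this proof constants may depend on $g$. Choose $\varphi$ of range $r$ with $\|F-\varphi\|_2\le\varepsilon$. Choose an arbitrarily large $k\ge r$ with $\|\varphi\circ\sigma^k-\varphi\|_2\le3\varepsilon$. Let $n$ be least with $|\rho^n(a)|\ge2k$. For $0\le i\le g$ put $h=h_{n+i}$, so $h\le Ck$. Fix a constant integer $J$ with $Jk\ge R(k+h+r)$.

Take $x$ beginning with $\rho^{n+i}(wa)$, and put $y_t=\varphi(\sigma^tx)$. Then $y_{t+h}=y_t$ for $0\le t<k$. By Lemma 2.1, the differences $z_t=y_{t+k}-y_t$ satisfy
$$\sum_{0\le t<Jk+h}|z_t|^2\le Ck\varepsilon^2 .$$
For $0\le t<k$ and $0\le j<J$, telescoping gives
$$y_{t+jk+h}-y_{t+jk}=\sum_{l<j}(z_{t+lk+h}-z_{t+lk}).$$
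Hence $\sum_{0\le t<Jk}|y_{t+h}-y_t|^2\le Ck\varepsilon^2$. By Lemma 2.1 this sum is at least $k\|\varphi\circ\sigma^h-\varphi\|_2^2$. So $\|F\circ\sigma^h-F\|_2\le C\varepsilon$. ∎

Put $\delta(k)=\mu\{x:x_0\ne x_k\}$. This function is even and subadditive. Regard letters as integers and apply Lemma 3.1 to $F(x)=x_0$. If $X$ is rigid, we obtain
$$\liminf_{n\to\infty}\ \max_{0\le i\le g}\delta(h_{n+i})=0\quad\text{for every }g.\tag{1}$$

**Lemma 3.2.** *There is $c>0$ such that for all large $n$, all $\varphi$ of range at most $c\lambda^n$, and all $z\in\mathbb C$ with $|z|=1$,*
$$\|\varphi\circ\sigma^{h_n}-z\varphi\|_2^2\ge c\,|1-z|^2\|\varphi\|_2^2 .$$

*Proof.* Choose $c_1>0$ so small that $\ell=\lceil c_1\lambda^n\rceil$ satisfies $R(2\ell)\le|\rho^n(a)|$ for large $n$. Put $L=|\rho^n(a)|-\ell$. Let $\varphi$ have range $\ell$, and let $x$ begin with $\rho^n(wa)$. Then $\varphi(\sigma^{t+h_n}x)=\varphi(\sigma^tx)$ for $0\le t<L$. With $\psi=|\varphi\circ\sigma^{h_n}-z\varphi|^2$, the two parts of Lemma 2.1 give
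$$|1-z|^2\,\ell\,\|\varphi\|_2^2\le\sum_{0\le t<L}\psi(\sigma^tx)\le C\lambda^n\int\psi\,d\mu .\qquad∎$$

## 4. Theorem B, cases (ii) and (iii)

Systems with pure discrete spectrum are rigid. For the converse, assume that $X$ is rigid.

### Case (ii)

A *state* is a triple $o=(b,b',s)$, where $b,b'$ are letters and $s$ is a sequence of the form
$$s_n=|\rho^n(u')|-|\rho^n(u)|-|\rho^n(v)|\qquad(n\geq 0)$$
with $ub$, $u'b'$ and $v$ legal. Let $M_n(o)$ count the pairs of positions $(i,j)$ with $i-j=s_n$ and $\rho^n(b)_i\ne\rho^n(b')_j$. Call $o$ *live* if $M_n(o)>0$ for some $n$.

**There are finitely many live states.** Balanced growth gives $|s_{i+1}-\lambda s_i|\le C$. Hence $|\lambda^{-i}s_i-\lambda^{-n}s_n|\le C$ for all $i,n$. For a live state, $|s_n|\le C\lambda^n$ for some $n$. So the integers $s_0,\dots,s_{|\mathcal A|-1}$ are bounded independently of the state. They determine $s$, because $\chi(E)s=0$.

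**The counts satisfy a linear recursion.** Let $pb_1$ and $p'b_1'$ range over the nonempty prefixes of $\rho(b)$ and $\rho(b')$, where $b_1,b_1'$ are letters. Put
$$s'_n=s_{n+1}+|\rho^n(p')|-|\rho^n(p)| .$$
Then $(b_1,b_1',s')$ is a state, witnessed by $\rho(u)p$, $\rho(u')p'$ and $\rho(v)$. Moreover $M_{n+1}(o)$ is the sum of the numbers $M_n(b_1,b_1',s')$. On the live states we therefore have $M_{n+1}=BM_n$ for a nonnegative matrix $B$.

If $M_l(o')\geq1$, then $(B^n)_{oo'}\le M_{n+l}(o)\le C\lambda^{n+l}$. So the powers of $B/\lambda$ are bounded. Its eigenvalues of modulus one are thus semisimple, and by Perron–Frobenius theory they are roots of unity. Hence, for some $q\geq1$, the vectors $\lambda^{-n}M_n$ converge exponentially fast along each residue class modulo $q$.

**Conclusion.** Choose a legal word $V$ with $|\rho^n(V)|\ge R(2h_n)$ for all $n$. Let $M_n^*$ count the positions $t$ with $\rho^n(V)_t\ne\rho^n(V)_{t+h_n}$. By Lemma 2.1,
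$$c\lambda^n\delta(h_n)\le M_n^*\le C\lambda^n\delta(h_n).$$
Also, $M_n^*$ is a fixed finite sum of terms $M_n(o)$: take $v=w$, and let $ub$ and $u'b'$ range over the nonempty prefixes of $V$. By (1), the limit of $\lambda^{-n}M_n^*$ is zero along some residue class $I$. Consequently $\sum_{n\in I}\delta(h_n)<\infty$.

Fix $m\in I$. Since $h_{n+q}\le Ch_n$, the greedy algorithm writes each $k\ge0$ as
$$k=k'+\sum_{n\in I,\ n\ge m}a_nh_n,\qquad 0\le k'<h_m,\quad 0\le a_n\le C,$$
with integers $a_n$. Then $\delta(k-k')\le C\sum_{n\in I,\,n\ge m}\delta(h_n)$, which tends to zero as $m\to\infty$. So each letter indicator has a precompact orbit in $L^2$, and is measurable with respect to the Kronecker factor. The letters generate the σ-algebra, so $X$ has pure discrete spectrum. ∎

### Case (iii)

Let $P$ be the minimal polynomial of $\lambda$. By Kronecker's theorem, $\chi(t)=t^kP(t)\Phi(t)$, where $\Phi$ is a product of cyclotomic polynomials.

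Suppose that $E^kP(E)h\ne0$ for some return word. Apply the cyclotomic factors of $\Phi$ to this sequence one at a time. The last nonzero sequence obtained is annihilated by one cyclotomic polynomial, so it is periodic. Hence there are $g$ and a fixed integer $s\ne0$ such that, for every $n$, $s$ is a combination of $h_n,\dots,h_{n+g}$ with bounded integer coefficients. By (1), $\delta(s)=0$, contradicting aperiodicity.

So $E^kP(E)h=0$ for every return word. Length is a linear functional of the letter counts. Decompose it as $\ell_\lambda+\ell_<+\ell_=$ along the generalized eigenspaces for $\lambda$, for eigenvalues of modulus less than one, and for eigenvalues of modulus one.

For a return word $w$, the sequence $\ell_=(\rho^n(w))$ is annihilated by the coprime polynomials $t^kP$ and $\Phi$, so it vanishes. Thus
$$|\rho(w)|-\lambda|w|=\ell_<(\rho(w))-\lambda\ell_<(w).$$
Every legal word is a concatenation of words $\rho^n(b)$, with boundedly many for each $n$. So $\ell_<$ is bounded on legal words. Finally, every long legal word becomes a return word after deleting a bounded prefix and suffix. Hence $\rho$ has balanced growth, and case (ii) applies. ∎

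## 5. Theorem B, case (i)

Write $e(\alpha)=e^{2\pi i\alpha}$, and let $\|\alpha\|$ be the distance from $\alpha$ to $\mathbb Z$. The spectral measure $\omega_F$ on $\mathbb R/\mathbb Z$ is defined by $\langle F\circ\sigma^t,F\rangle=\int e(t\beta)\,d\omega_F(\beta)$.

Write $\chi=PQ$, with $P$ the minimal polynomial of $\lambda$. Since $\lambda$ is simple, $Q(\lambda)\ne0$. The integer sequence $u=Q(E)h$ satisfies $P(E)u=0$, and $\lambda^{-n}u_n$ has a nonzero limit. Define
$$k_j(\alpha)=\lfloor\alpha u_j+\tfrac12\rfloor,\qquad D_j(\alpha)=(P(E)k(\alpha))_j .$$
The $D_j(\alpha)$ are integers depending only on $\alpha$ modulo $1$. Since $P(E)u=0$,
$$|D_j(\alpha)|\le C\max_{0\le i\le|\mathcal A|}\|\alpha h_{j+i}\| .\tag{2}$$
Call the level $j$ *bad* for $\alpha$ if $D_j(\alpha)\ne0$.

By Lemma 3.1, rigidity concentrates spectral mass on frequencies with a long run of levels that are not bad. We show that bad levels cost mass, and that frequencies with few bad levels form widely separated clusters.

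### Bad levels cost mass

**Lemma 5.1.** *There is $\kappa\in(0,1)$ with the following property. If $H$ has range at most $\lambda^m$, and $\alpha$ has $b$ bad levels in $[m,m+T)$, then*
$$\omega_H\{\beta:\|\beta-\alpha\|\le\lambda^{-m-T}\}\le C\kappa^b\int\min\{1,(\lambda^m\|\beta-\alpha\|)^{-2}\}\,d\omega_H(\beta).$$

*Proof.* Let $q$ be a large constant. The claim is trivial for $T<3q$, so assume $T\geq3q$. By (2), there are levels $j_1<\dots<j_s$ in $[m+q,m+T-q]$, at least $q$ apart, with $\|\alpha h_{j_i}\|\ge c$ and $s\ge cb-C$.

Put $L=\lceil\lambda^m\rceil$ and
$$\varphi_0=\frac1L\sum_{0\le t<L}e(-\alpha t)H\circ\sigma^t,\qquad \varphi_i=\tfrac12\big(\varphi_{i-1}+e(-\alpha h_{j_i})\,\varphi_{i-1}\circ\sigma^{h_{j_i}}\big).$$
The range of $\varphi_{i-1}$ is at most $C\lambda^{j_i-q}$, with $C$ independent of $q$. For large $q$, Lemma 3.2 and the parallelogram law give
$$\|\varphi_i\|_2^2=\|\varphi_{i-1}\|_2^2-\tfrac14\|\varphi_{i-1}\circ\sigma^{h_{j_i}}-e(\alpha h_{j_i})\varphi_{i-1}\|_2^2\le(1-c)\|\varphi_{i-1}\|_2^2 .$$
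On the other hand,
$$\|\varphi_s\|_2^2=\int\Big|\frac1L\sum_{0\le t<L}e(t(\beta-\alpha))\Big|^2\prod_{i=1}^s\cos^2\big(\pi h_{j_i}(\beta-\alpha)\big)\,d\omega_H(\beta).$$
Since $L+\sum_ih_{j_i}\le C\lambda^{m+T-q}$, the integrand is at least $1/2$ on the ball in the statement when $q$ is large. Finally, $\|\varphi_0\|_2^2$ is at most the integral in the statement. ∎

### A Diophantine separation lemma

We use the following theorem of Evertse [Ev, Theorem 2].

> Let $\mathbb K$ be a number field, with absolute values normalized to satisfy the product formula. Let $\Sigma$ be a finite set of places containing the infinite ones, and let $v_0\in\Sigma$. For every $r$ and $\varepsilon>0$ there is $c>0$ such that, whenever $x_0,\dots,x_r$ are algebraic integers of $\mathbb K$ with no vanishing nonempty subsum,
> $$\Big|\sum_ix_i\Big|_{v_0}\ \prod_i\prod_{v\in\Sigma}|x_i|_v\ \ge\ c\,\max_i|x_i|_{v_0}\cdot Z^{-\varepsilon}.$$
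> Here $Z$ is the largest modulus of a conjugate of any $x_i$.

We take the usual modulus at real places and its square at complex places. By Perron–Frobenius, $1<|\theta|<\lambda$. Put $c_0=\log\lambda/\log|\theta|-1>0$.

**Lemma 5.2.** *For every $A>0$ there is $T_0$ with the following property. If $\lambda^{-t}\le\|\alpha-\alpha'\|<\lambda^{1-t}$ and $T_0\le T\le c_0t$, then $D_j(\alpha)\ne D_j(\alpha')$ for more than $A\log T$ levels $j\in[t,t+T)$.*

*Proof.* Choose representatives so that $\Delta=\alpha-\alpha'$ has modulus $\|\alpha-\alpha'\|$. For a root $z$ of $P$, let $P_z(y)=P(y)/(y-z)$ and
$$Y_j(z)=\big(P_z(E)(k(\alpha)-k(\alpha'))\big)_j .$$
Then $Y_j(\lambda)\in\mathbb Z[\lambda]$, and its conjugates are the numbers $Y_j(z)$. We have
$$Y_{j+1}(z)=zY_j(z)+D_j(\alpha)-D_j(\alpha'),\qquad Y_j(z)=\Delta\,a_zz^j+O(1),\tag{3}$$
where $P_z(E)u=(a_zz^j)_j$ and $a_\lambda\neq0$. For $0\le i\le c_0t$ we have $|\theta|^{t+i}\le\lambda^t$, and therefore
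$$|Y_{t+i}(z)|\le C\lambda^i,\qquad |Y_{t+i}(\lambda)|\ge c\lambda^i-C,\qquad |Y_{t+i}(\theta)|\le C.\tag{4}$$

Let $p=\deg P$. Fix an integer $B\geq 2$ with $|\theta|^{B/2-1}>\lambda^{2p}$.

*Claim.* For each $r$, if $L$ is sufficiently large in terms of $r$ and $BL\le c_0t$, then $D_j(\alpha)\ne D_j(\alpha')$ for more than $r$ levels in $[t+L,t+BL)$.

Suppose not. By (3),
$$Y_{t+BL}(\lambda)=x_0+x_1+\dots+x_{r'},\qquad r'\le r .$$
Here $x_0=\lambda^{(B-1)L}\xi$ with $\xi=Y_{t+L}(\lambda)$. Each other term is a bounded nonzero integer times $\lambda^i$, for some $0\le i<(B-1)L$.

By (4), for large $L$ the total has modulus greater than $|x_1|+\dots+|x_{r'}|$. Delete vanishing subsums until none remain. The term $x_0$ must survive, and in particular $\xi\ne0$.

Apply Evertse's theorem in $\mathbb Q(\lambda)$ to the remaining terms. Let $\Sigma$ consist of the infinite places and those dividing $\lambda$. Let $v_0$ correspond to $\lambda\mapsto\theta$, and choose $\varepsilon$ with $\lambda^\varepsilon=|\theta|^{1/2}$.

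Since $\lambda$ is a $\Sigma$-unit, (4) bounds the left side by $C_r\lambda^{pL}$. Since $\xi$ is a nonzero algebraic integer, its norm has modulus at least one, so (4) gives $|\xi|_{v_0}\ge c\lambda^{-pL}$. Also $Z\le C\lambda^{BL}$. We obtain
$$C_r\lambda^{pL}\ge|\theta|^{(B-1)L}\,\lambda^{-pL}\,|\theta|^{-BL/2}.$$
This fails for large $L$, by the choice of $B$. The claim follows.

Now choose $r>2A\log B$ and apply the claim with $L=B^i$. There are at least $\log T/\log B-C_r$ disjoint intervals $[t+B^i,t+B^{i+1})\subset[t,t+T)$ to which it applies. This proves the lemma. ∎

### Propagation to lower levels

Let $\Omega_{n,g}$ be the set of $\alpha$ with no bad level in $[n,n+g)$.

**Proposition 5.3.** *There are numbers $\eta_g\to0$ such that, for all large $g$ and all $n>g$, there is a Borel set $G\subset\Omega_{n,g}$ with these properties:*

1. *$\omega_H(\Omega_{n,g}\setminus G)\le C\|H\|_2^2/g$ for every $H$ of range at most $\lambda^g$.*
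2. *$G$ is covered by at most $\eta_g\lambda^g$ balls of radius $\lambda^{-n}$.*

*Proof.* Put $A=2/\log(1/\kappa)$ and $\gamma=\min(c_0/2,1/10)$. For $g\le m\le n$ let
$$T(m)=\lfloor\gamma\min(m,\,n+g-m)\rfloor .$$
Let $G_m$ consist of those $\alpha\in\Omega_{n,g}$ which, for every $m'\in[m,n]$, have at most $A\log T(m')$ bad levels in $[m',m'+T(m'))$. Then
$$G:=G_g\subset G_{g+1}\subset\dots\subset G_n=\Omega_{n,g}.$$

Fix $g\le m<n$, and write $T=T(m)$ and $y=\lfloor\log T\rfloor$. We have $m+2T\le n+g$. For $m\le m'\le\min(n,m+2T)$ we also have $|T(m')-T|\le T/3$. Hence $[m+1,m+2T)$ is covered by $[n,n+g)$ and at most three of the intervals used to define $G_{m+1}$. So every $\alpha\in G_{m+1}$ has at most $(3A+2)\log T$ bad levels in $[m-y,m+2T)$.

It follows that
$$\|\alpha-\alpha'\|\notin[\lambda^{-m-T},\lambda^{-m+y}]\qquad(\alpha,\alpha'\in G_{m+1}).\tag{5}$$
Otherwise the integer $t$ of Lemma 5.2 would lie in $[m-y,m+T]$. Then $T\le c_0t$ and $[t,t+T)\subset[m-y,m+2T)$, contradicting that lemma with constant $6A+4$.

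Choose a maximal $\lambda^{-m}$-separated subset of $G_{m+1}\setminus G_m$. By (5), the balls of radius $\lambda^{-m-T}$ about its points cover $G_{m+1}\setminus G_m$. Each centre has more than $A\log T$ bad levels in $[m,m+T)$. By separation, the sum over the centres of the integrands in Lemma 5.1 is bounded. Therefore
$$\omega_H(G_{m+1}\setminus G_m)\le C\,T(m)^{-2}\|H\|_2^2 .$$
Summing over $m$ proves property 1.

As $m$ varies, the intervals in (5) cover $[\lambda^{-n},\lambda^{-g+\lfloor\log T(g)\rfloor}]$. So no two points of $G$ have their distance in this interval. This gives property 2, with $\eta_g=\lambda^{-\lfloor\log\lfloor\gamma g\rfloor\rfloor}$. ∎

### Conclusion

If $F$ is rigid and $\|F\|_2=1$, then Lemma 3.1 and (2) give
$$\limsup_{n\to\infty}\omega_F(\Omega_{n,g})=1\quad\text{for every }g.\tag{6}$$

**$X$ is not rigid.** Let $H$ be the $L^2$-normalized indicator of a cylinder of length $\lfloor\lambda^g\rfloor$. Powers of words in $X$ have bounded exponent [Mo, Theorem 2.4]. Hence, for a small constant $c$, the functions $H\circ\sigma^t$ with $0\le t<L=\lfloor c\lambda^g\rfloor$ are orthonormal. Thus, for every $\alpha$,
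$$\int\Big|\frac1L\sum_{0\le t<L}e(t(\beta-\alpha))\Big|^2d\omega_H(\beta)=\frac1L .$$
So every ball of radius $\lambda^{-g}$ has $\omega_H$-measure at most $C\lambda^{-g}$. Proposition 5.3 gives $\omega_H(\Omega_{n,g})\le C/g+C\eta_g$ for all $n>g$. For large $g$, (6) shows that $H$ is not rigid.

**Rigid factors have pure discrete spectrum.** Otherwise there is a rigid $F$ of norm one with continuous spectral measure. Choose $H$ of finite range with $\|F-H\|_2<1/4$. Fix $g$ so large that Proposition 5.3 gives $\omega_H(\Omega_{n,g}\setminus G)\le1/16$. Spectral projections are contractions, so $\omega_F(\Omega_{n,g}\setminus G)\le1/4$. Since $\omega_F$ is continuous, property 2 gives $\omega_F(G)\to0$ as $n\to\infty$. This contradicts (6), and completes the proof of Theorem B. ∎

## 6. Proof of Theorem D

Let $\rho(a)=aabbbb$ and $\rho(b)=aa$. The eigenvalues are $4$ and $-2$. In this section $c$ is a letter. Define
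$$\zeta(a)=aacc,\quad\zeta(c)=aaaa,\qquad\pi(a)=a,\quad\pi(c)=bb .$$
Then $\rho\pi=\pi\zeta$. Let $z=\zeta^\infty(a)$ and $x=\pi(z)=\rho^\infty(a)$. With $W_j=\pi\zeta^j$ we have
$$x=W_j(z_0)W_j(z_1)\cdots ,$$
and we call these factors *$j$-blocks*. By unique ergodicity, $\delta(k)$ is the density of $\{t:x_t\ne x_{t+k}\}$, and the other densities used below exist.

For a word $v$ over $\{a,c\}$ put $g(v)=|v|_c-|v|/3$. Then $g(\zeta(v))=-2g(v)$, so
$$|W_j(v)|=\tfrac13\,4^{j+1}|v|+(-2)^jg(v).\tag{7}$$
A factor $v$ of $z$ is a concatenation of $\zeta^i$-images of letters, with boundedly many for each $i\le\log_4|v|$. Hence $|g(v)|\le C\sqrt{|v|}$.

### Step 1: mismatches within a block

*If $|s|=O(2^j)$, then in either $j$-block the proportion of positions $t$ with $x_t\ne x_{t-s}$ is $\delta(s)+o(1)$ as $j\to\infty$.*

Cut $W_j(a)$ and $W_j(c)$ into $i$-blocks, where $i=\lfloor3j/4\rfloor$. The numbers of $i$-blocks of each type differ by $2^{j-i}$. So the two mismatch counts differ by $O(2^{j-i}4^i+4^{j-i}|s|)=o(4^j)$. The two lengths are asymptotically equal, and the mismatch density in $x$ is $\delta(s)$. The assertion follows.

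### Step 2: a recursive inequality

For $p\ge0$ put
$$F_4(p)=\limsup_n\delta(4^np),\qquad F(p)=\limsup_n\delta(2^np)=\max\{F_4(p),F_4(2p)\}.$$
Let $\mathcal O=\{0,1,3,5,\dots\}$. Let $\operatorname{odd}(s)\in\mathcal O$ be the odd part of $|s|$, with $\operatorname{odd}(0)=0$.

*For each $p\ge1$ there is a probability vector $q^p$ on $\mathcal O$ such that*
$$F_4(p)\le\sum_\gamma q^p(\gamma)F(\gamma),\qquad \sum_\gamma q^p(\gamma)\sqrt\gamma\le Cp^{1/4},\qquad q^p(0)>0.\tag{8}$$

For $r\ge0$ put $L_r=3p\,4^r$ and $G_r(i)=g(z_{[i,i+L_r)})\in\mathbb Z$. Call $i$ *$r$-matched* if $z_i=z_{i+L_r}$. Let $q_r(\gamma)$ be the density of the $r$-matched indices with $\operatorname{odd}(G_r(i))=\gamma$.

If $i$ is $r$-matched, then $4i,\dots,4i+3$ are $(r+1)$-matched, and $G_{r+1}$ equals $-2G_r(i)$ at each of them. Moreover, $4i$ and $4i+1$ are $(r+1)$-matched for every $i$. So $q_r$ increases with $r$ and has total mass at least $1-2^{-r}$. Let $q^p=\lim_rq_r$.

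For the first part of (8), fix $r$, and put $k=p\,4^{j+r+1}$. If $i$ is $r$-matched, the $j$-blocks numbered $i$ and $i+L_r$ are equal. By (7), they are at distance $k+s$, where $s=(-2)^jG_r(i)$. Hence $x_{t+k}=x_{t-s}$ for all but at most $|s|$ positions $t$ of block $i$. By Step 1, the proportion of $t$ in this block with $x_t\ne x_{t+k}$ is $\delta(s)+o(1)$. Since $G_r$ takes finitely many values, letting $j\to\infty$ gives
$$F_4(p)\le\sum_\gamma q_r(\gamma)F(\gamma)+2^{-r}.$$
Now let $r\to\infty$.

For the second part, put $q_{-1}=0$. The measure $q_r-q_{r-1}$ has mass at most $2^{1-r}$ and is supported on $\gamma\le C2^r\sqrt p$. Sum over $r$.

For the third part, the integer sequence $G_0(i)$ has mean zero and changes by at most one at each step. So $G_0(i)=0$ for some $i$. Then $4i$ is $1$-matched and $G_1(4i)=0$. By uniform recurrence, $q_1(0)>0$.

### Step 3: rigidity

Define a Markov chain $(\gamma_t)$ on $\mathcal O$ with $\gamma_0=1$ and with $0$ absorbing. From an odd state $\gamma$, move with law $q^p$, where $p\in\{\gamma,2\gamma\}$ is chosen so that $F(\gamma)=F_4(p)$. By (8),
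$$F(1)\le\mathbb E F(\gamma_t)\le\mathbb P(\gamma_t\ne0).$$

By (8) and Jensen's inequality, $\mathbb E\sqrt{\gamma_{t+1}}\le C(\mathbb E\sqrt{\gamma_t})^{1/2}$. These expectations are therefore bounded, so the laws of the $\gamma_t$ are tight. Each nonzero state leads to $0$ with positive probability, so $\mathbb P(\gamma_t=\gamma)\to0$ for every $\gamma\ne0$. By tightness, $\mathbb P(\gamma_t\ne0)\to0$.

Hence $F(1)=0$, that is, $\delta(2^n)\to0$. The letters generate the σ-algebra, so $\sigma^{2^n}\to\mathrm{id}$ weakly.

### Step 4: the spectrum is not pure discrete

By Step 3, every eigenvalue $e(\alpha)$ satisfies $e(2^n\alpha)\to1$. So $\alpha$ is a dyadic rational.

Suppose $\alpha$ has reduced denominator $2^m$ with $m\ge2$. Put $A_j=\rho^j(a)$. By (7), $|A_j|$ is an odd multiple of $2^j$. Hence $e(\alpha|A_{m-1}|)=-1$ and $e(\alpha|A_{m-2}|)=\pm i$. Since
$$\rho^m(a)=A_{m-1}^2A_{m-2}^8,\qquad\rho^m(b)=A_{m-1}^2,$$
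the sum $\sum_{t:\,v_t=a}e(\alpha t)$ vanishes for both $v=\rho^m(a)$ and $v=\rho^m(b)$.

Let $f$ be the indicator of the cylinder $[a]$. Every point of $X_\rho$ is a shifted concatenation of these two words, so the sums $\sum_{t<L}e(\alpha t)f\circ\sigma^t$ are bounded uniformly in $L$. By the mean ergodic theorem, $f$ is orthogonal to every eigenfunction with eigenvalue other than $\pm1$.

If the spectrum were pure discrete, we would have $f\circ\sigma^2=f$. This is false, because $aab$ is legal. In particular $X_\rho$ is aperiodic, and Theorem A(c),(d) gives uncountably many measurable automorphisms. ∎

## References

- [BS] A. Bufetov, B. Solomyak, *On the modulus of continuity for spectral measures in substitution dynamics*, Adv. Math. 260 (2014).
- [Ca] C. Cabezas, *Homomorphisms between multidimensional constant-shape substitutions*, Groups Geom. Dyn. 17 (2023).
- [CK] V. Cyr, B. Kra, *The automorphism group of a shift of linear growth: beyond transitivity*, Forum Math. Sigma 3 (2015).
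- [CQY] E. Coven, A. Quas, R. Yassawi, *Computing automorphism groups of shifts using atypical equivalence classes*, Discrete Analysis (2016).
- [CZ] P. Corvaja, U. Zannier, *Some new applications of the Subspace Theorem*, Compositio Math. 131 (2002).
- [DDMP] S. Donoso, F. Durand, A. Maass, S. Petite, *On automorphism groups of low complexity subshifts*, Ergodic Theory Dynam. Systems 36 (2016).
- [DHS] F. Durand, B. Host, C. Skau, *Substitutional dynamical systems, Bratteli diagrams and dimension groups*, Ergodic Theory Dynam. Systems 19 (1999).
- [DK] F. M. Dekking, M. Keane, *Mixing properties of substitutions*, Z. Wahrsch. Verw. Gebiete 42 (1978).
- [DL] F. Durand, J. Leroy, *Decidability of isomorphism and factorization between minimal substitution subshifts*, Discrete Analysis 2022:7.
- [EM] B. Espinoza, A. Maass, *On the automorphism group of minimal S-adic subshifts of finite alphabet rank*, Ergodic Theory Dynam. Systems 42 (2022).
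- [Es] B. Espinoza, *Symbolic factors of S-adic subshifts of finite alphabet rank*, arXiv:2012.00715.
- [Ev] J.-H. Evertse, *On sums of S-units and linear recurrences*, Compositio Math. 53 (1984), 225–244.
- [HP] B. Host, F. Parreau, *Homomorphismes entre systèmes dynamiques définis par substitutions*, Ergodic Theory Dynam. Systems 9 (1989).
- [HS] P. Hubert, A. Skripchenko, *Rigidity and nonrigidity for interval translation maps*, arXiv:2611.27528.
- [Ki] J. King, *The commutant is the weak closure of the powers, for rank-1 transformations*, Ergodic Theory Dynam. Systems 6 (1986).
- [Mo] B. Mossé, *Puissances de mots et reconnaissabilité des points fixes d'une substitution*, Theoret. Comput. Sci. 99 (1992).
- [So] B. Solomyak, *Dynamics of self-similar tilings*, Ergodic Theory Dynam. Systems 17 (1997).
- [ST] V. Salo, I. Törmä, *Block maps between primitive uniform and Pisot substitutions*, arXiv:1306.3777.
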